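\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{url}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\HD}{\mathcal{H}(H)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\title[The Heisenberg double invariant and Heegaard diagrams]{The Heisenberg double invariant of closed $3$-manifolds and Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.M. Mihalache, S. Suzuki and Y. Terashima obtained an invariant of closed oriented $3$-manifolds from the Heisenberg double of a finite dimensional, involutory, unimodular and counimodular Hopf algebra. We give a short proof of their theorem which uses no moves of normal o-graphs. A closed normal o-graph with $n$ crossings determines a Heegaard diagram of genus $2n$, and the trace defining the invariant, once written with integrals, is Kuperberg's expression for this diagram. The invariance then follows from the Reidemeister--Singer theorem by a brief computation, which we include. The proof works over any field, and shows that the invariant coincides with the Kuperberg invariant.
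\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By the work of S. Baaj and G. Skandalis \cite{BS} and of R.M. Kashaev \cite{Ka}, each finite dimensional Hopf algebra $H$ provides a solution of the pentagon equation
\begin{align*}
T_{12}T_{13}T_{23}=T_{23}T_{12},
\end{align*}
namely the canonical element $T$ of its Heisenberg double $\HD$. S.M. Mihalache, S. Suzuki and Y. Terashima \cite{MST1} placed $T^{\pm1}$ at the crossings of a closed normal o-graph $\Gamma$, a diagram encoding a branched triangulation of a closed oriented $3$-manifold $M$, and obtained a scalar $Z(\Gamma;\HD)$. Their main theorem says that this scalar depends only on $M$ if $H$ is involutory, unimodular and counimodular. The purpose of this paper is to give a simpler proof of that theorem.

The proof in \cite{MST1} rests on the calculus of R. Benedetti and C. Petronio \cite{BP}. It checks the 0-2 move, sixteen MP-moves and the CP-move, the last by a separate computation with tensor networks. K. Muramatsu, S. Suzuki and K. Taguchi \cite{MuST} later derived the sixteen MP-moves from one of them and the pure sliding moves. This shortens the check, but the calculus of \cite{BP} and the CP-move are still needed. A further description of closed $3$-manifolds by ordered ideal triangulations is given by S. Garoufalidis, R. Kashaev and S. Suzuki \cite{GKS}.

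Our proof never compares two o-graphs. It starts from the fact that the circuit of $\Gamma$ is an equator of a small ball around the vertex of the triangulation. One half of this ball together with the faces makes a handlebody, and the other half together with the tetrahedra makes another. In the resulting Heegaard diagram each tetrahedron contains five intersection points, and Kuperberg's rule \cite{Ku1} reads from them a matrix coefficient of $T^{\pm1}$. The three moves of Heegaard diagrams then amount to the antipode axiom, the definition of an integral, and a normalization. We quote only two classical results, the Larson--Sweedler theorem on integrals and the Reidemeister--Singer theorem. No calculus of branched triangulations is needed, nor even the pentagon equation.

Several ingredients come from earlier work. The evaluation of Heegaard diagrams and the argument for its invariance are due to G. Kuperberg \cite{Ku1, Ku2}; see also R. Kashaev and A. Virelizier \cite{KV}. The two hemispheres around the vertex belong to the theory of \cite{BP}, and Y. Koda \cite{Ko} used Heegaard splittings compatible with flow-spines to compute torsions. J.W. Barrett and B.W. Westbury \cite{BW} compared the Kuperberg invariant with a state sum one tetrahedron at a time, for semisimple $H$. Muramatsu \cite{Mu}, following \cite{BP}, expressed the Kuperberg invariant on o-graphs and proved its invariance by o-graph moves. What we add is the diagram of Section \ref{sec:heegaard} and its identification with $Z(\Gamma;\HD)$. To our knowledge the resulting equality of invariants has not appeared before. The corresponding question for general Hopf algebras and framed manifolds is raised in \cite{MST2}, and we do not treat it.

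Sections \ref{sec:hopf}--\ref{sec:inv} set up the algebra, the o-graphs and the scalar $Z(\Gamma;\HD)$. In Section \ref{sec:main} we reduce the main theorem to the existence of one suitable Heegaard diagram, which is constructed in Section \ref{sec:heegaard}. Section \ref{sec:prop} gives two immediate consequences.

\section{Hopf algebra and canonical element}\label{sec:hopf}

\subsection{Integrals}
Let $H$ be a finite dimensional Hopf algebra over a field $\mathbb{K}$, with comultiplication $\Delta(x)=x_{(1)}\otimes x_{(2)}$, counit $\epsilon$ and antipode $S$. We always assume that $H$ is \textit{involutory}, i.e., $S^2=\id$, and \textit{unimodular} and \textit{counimodular}, i.e., its cointegrals and integrals are two-sided. By the Larson--Sweedler theorem (\cite{LS}, \cite[Chap.~10]{R}), a non-zero cointegral and a non-zero integral exist, and their pairing is non-zero. Thus we can fix $\Lambda\in H$ and $\mu\in H^*$ such that, for all $x\in H$,
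\begin{align}\label{eq:int}
x\Lambda=\Lambda x=\epsilon(x)\Lambda,\qquad
\mu(x_{(1)})x_{(2)}=x_{(1)}\mu(x_{(2)})=\mu(x)1,\qquad
\mu(\Lambda)=1.
\end{align}
The following identities are standard.

\begin{lem}\label{lem:int}
For $x,y\in H$ we have
\begin{enumerate}
\item $\mu(xy)=\mu(yx)$ and $\Lambda_{(1)}\otimes\Lambda_{(2)}=\Lambda_{(2)}\otimes\Lambda_{(1)}$,
\item $S(\Lambda)=\Lambda$ and $\mu\circ S=\mu$,
\item $\mu\big(xS(\Lambda_{(1)})\big)\Lambda_{(2)}=x$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $\id\otimes\mu$ to
\begin{align*}
\Lambda_{(1)}\otimes x\Lambda_{(2)}=(S(x_{(1)})\otimes 1)\,\Delta(x_{(2)}\Lambda)=S(x)\Lambda_{(1)}\otimes\Lambda_{(2)},
\end{align*}
we get the first of the three formulas
\begin{align*}
S(x)=\mu(x\Lambda_{(2)})\Lambda_{(1)},\qquad
S(x)=\mu(\Lambda_{(2)}x)\Lambda_{(1)},\qquad
S(x)=\mu(x\Lambda_{(1)})\Lambda_{(2)}.
\end{align*}
The other two are the first one for $H^{\mathrm{op}}$ and $H^{\mathrm{cop}}$, whose antipode is $S^{-1}=S$.

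The first formula factors the bijection $S$ into the maps $H\to H^*$, $x\mapsto\mu(x\,\cdot\,)$, and $H^*\to H$, $f\mapsto f(\Lambda_{(2)})\Lambda_{(1)}$, so both are bijective. Comparing it with the second and the third formula therefore gives (1). Setting $x=\Lambda$ in it gives $S(\Lambda)=\Lambda$, and applying $\mu$ to it gives $\mu\circ S=\mu$. By (1) and (2), the left hand side of (3) is $\mu(S(x)\Lambda_{(1)})\Lambda_{(2)}$, which is $S^2(x)=x$ by the third formula.
\end{proof}

\subsection{Canonical element}
The \textit{Heisenberg double} $\HD$ is the space $H^*\otimes H$ with the product $(f\otimes a)(g\otimes b)=f\cdot g(\,\cdot\,a_{(1)})\otimes a_{(2)}b$. It acts on the \textit{Fock space} $H^*$ by $(f\otimes a)\triangleright g=f\cdot g(\,\cdot\,a)$, and we denote the character of this module by $\chi$. We will compute $\chi$ with the transposed right action on $H$,
\begin{align*}
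x\triangleleft(f\otimes a)=f(x_{(1)})\,x_{(2)}a.
\end{align*}
For dual bases $\{e_i\}$ and $\{e^i\}$ of $H$ and $H^*$, the canonical element and its inverse are
\begin{align*}
T=\sum_i(\epsilon\otimes e_i)\otimes(e^i\otimes1),\qquad
\overline{T}=\sum_i(\epsilon\otimes S(e_i))\otimes(e^i\otimes1).
\end{align*}
They act on $H\otimes H$ by
\begin{align}\label{eq:T}
(x\otimes y)\triangleleft T=xy_{(1)}\otimes y_{(2)},\qquad
(x\otimes y)\triangleleft\overline{T}=xS(y_{(1)})\otimes y_{(2)}.
\end{align}

\section{Closed normal o-graph}\label{sec:graph}
A \textit{normal o-graph} \cite{BP} is an oriented virtual link diagram $\Gamma$, regarded as a $4$-valent graph whose vertices are the $n\geq1$ real crossings. Each crossing has a sign, and the over-under notation distinguishes its two strands, which we call the first and the second.

Such a graph is a gluing instruction. Each crossing stands for a tetrahedron with vertices $0,1,2,3$, oriented by this order if the crossing is positive and oppositely if it is negative. The four half-edges, which we name $u,x,v,y$, stand for its faces:
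\begin{align}\label{eq:faces}
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\text{first strand}}&\multicolumn{2}{c}{\text{second strand}}\\
\text{sign}& u\ (\text{incoming})& x\ (\text{outgoing})& v\ (\text{incoming})& y\ (\text{outgoing})\\ \hline
+&023&123&012&013\\
-&123&023&013&012
\end{array}
\end{align}
Each of the $2n$ edges of $\Gamma$ glues two faces by the map preserving the order of vertices. In particular, the edges $ij$ of the tetrahedra, directed from $i$ to $j$ for $i<j$, are glued with matching directions.

A \textit{closed} normal o-graph of a closed oriented $3$-manifold $M$ is defined by the conditions \textbf{C1}--\textbf{C3} of \cite{BP}, see \cite[Section~3]{MST1}. We use only the following two properties.
\begin{description}
\item[G1] The strands of $\Gamma$ form a single circuit.
\item[G2] The glued tetrahedra form a triangulation of $M$ with a single vertex.
\end{description}
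Here \textbf{G1} is the condition \textbf{C1}. Property \textbf{G2} restates that $M$ is obtained from the ideal triangulation by capping its boundary sphere.

\section{Invariant}\label{sec:inv}
Let $\Gamma$ be a closed normal o-graph. Put a copy of $T$ at each positive crossing and a copy of $\overline{T}$ at each negative one, with the first tensor factor on the first strand and the second on the second. Go once along the circuit and multiply these factors, writing them from right to left. The product $J_\Gamma\in\HD$ depends on the starting point only by commutators.

\begin{defi}[\cite{MST1}]
$Z(\Gamma;\HD)=\chi(J_\Gamma)$.
\end{defi}

\begin{rem}
In \cite{MST1} the conventions are given by pictures. We have fixed them in words so that, as there, the Pachner $(2,3)$ move is the pentagon equation: the tetrahedra $1234,0134,0123$ give $T_{12}T_{13}T_{23}$, and $0124,0234$ give $T_{23}T_{12}$. One is still free to reverse the vertex order in all tetrahedra, or the orientation of all manifolds. Neither choice affects the invariance theorem.
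\end{rem}

\begin{lem}\label{lem:weights}
Put a copy of $\Lambda_{(1)}\otimes\Lambda_{(2)}$ on each edge of $\Gamma$, with $\Lambda_{(1)}$ at its end of type $u$ or $v$, and $\Lambda_{(2)}$ at its end of type $x$ or $y$. Denote the element at a half-edge by the name of that half-edge. Then $Z(\Gamma;\HD)$ is obtained by multiplying, over all crossings and according to their signs, the weights
\begin{align*}
\omega_+&=\mu\big(x\,y_{(1)}S(u)\big)\,\mu\big(y_{(2)}S(v)\big),\\
\omega_-&=\mu\big(x\,S(y_{(1)})S(u)\big)\,\mu\big(y_{(2)}S(v)\big).
\end{align*}
\end{lem}

\begin{proof}
Expand the trace of the right action of $J_\Gamma$ by inserting $\sum_ie^i\otimes e_i$ on every edge. Since the right action runs against the orientation of $\Gamma$, each crossing applies the map \eqref{eq:T} to the vectors at $x,y$, and pairs the result with the covectors at $u,v$. Now substitute $\sum_ie^i\otimes e_i=\mu\big(\,\cdot\,S(\Lambda_{(1)})\big)\otimes\Lambda_{(2)}$, which is Lemma \ref{lem:int}\,(3).
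\end{proof}

\begin{ex}
The o-graph of $S^3$ with one positive crossing joins $y$ to $u$ and $x$ to $v$. With a second copy $\Lambda'$ of $\Lambda$, its value is
\begin{align*}
\mu\big(\Lambda'_{(2)}\Lambda_{(2)}S(\Lambda_{(1)})\big)\,\mu\big(\Lambda_{(3)}S(\Lambda'_{(1)})\big)
=\mu(\Lambda'_{(2)})\,\mu\big(\Lambda S(\Lambda'_{(1)})\big)=1.
\end{align*}
\end{ex}

\section{Main theorem}\label{sec:main}
A \textit{Heegaard diagram} $\D=(\Sigma,\alpha,\beta)$ of $M$ comes from a splitting $M=V\cup V'$ into handlebodies. The surface $\Sigma$ is oriented as $\partial V$, and $\alpha$ and $\beta$ are transverse families of circles bounding disjoint discs which cut $V$ and $V'$, respectively, into a ball.

Choose an orientation and a base point on each circle. An intersection point is \textit{positive} if the tangents of $\alpha$ and $\beta$, in this order, give the orientation of $\Sigma$, and \textit{negative} otherwise. Following \cite{Ku1}, we define $\langle\D\rangle\in\mathbb{K}$ in three steps.
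\begin{enumerate}
\item For each $\alpha$-circle, label its successive intersection points by the factors of a copy of $\Lambda_{(1)}\otimes\cdots\otimes\Lambda_{(k)}$. For $k=0$ this means the scalar $\epsilon(\Lambda)$.
\item Apply $S$ to the label of each negative point.
\item Multiply the labels along each $\beta$-circle from left to right, apply $\mu$, and take the product of the results.
\end{enumerate}

The last assertion of the following theorem is \cite[Theorem~5.1]{MST1}.

\begin{thm}\label{thm:main}
Suppose that the finite dimensional Hopf algebra $H$ is involutory, unimodular and counimodular. If $\Gamma$ is any closed normal o-graph and $\D$ is any Heegaard diagram of a closed oriented $3$-manifold $M$, then
\begin{align*}
Z(\Gamma;\HD)=\langle\D\rangle.
\end{align*}
In particular, $Z(\Gamma;\HD)$ depends only on $M$ up to orientation preserving homeomorphism.
\end{thm}

We use the Reidemeister--Singer theorem \cite{Re, Si} in the following form; see \cite[Section~4]{Ku1} and \cite[Section~3.2]{KV}. Any two Heegaard diagrams of $M$ are related by orientation preserving homeomorphisms, the following moves, and their inverses.
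\begin{itemize}
\item The \textit{two-point move} pushes an $\alpha$-circle across a $\beta$-circle, creating a bigon.
\item The \textit{stabilization} adds a handle with two new circles meeting in one point.
\item The \textit{handle slide} replaces a circle by its band sum with a parallel copy of another circle of the same family, along a band crossing no circle.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:equal} below gives one diagram of $M$ for which the equality holds. It remains to show that $\langle\D\rangle$ depends only on $M$, which we do by Kuperberg's argument.

\medskip\noindent
\textbf{Base points and orientations.}
By Lemma \ref{lem:int}\,(1), $\Lambda_{(1)}\otimes\cdots\otimes\Lambda_{(k)}$ and $\mu(z_1\cdots z_l)$ are cyclically symmetric, so the base points do not matter. Reversing a circle reverses the order and the signs of its points. This replaces its $\Lambda$ by $S(\Lambda)$, or its $\mu$ by $\mu\circ S$, and Lemma \ref{lem:int}\,(2) applies.

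\medskip\noindent
\textbf{Two-point move.}
Orient the two sides of the bigon in the same direction. The new points are consecutive on both circles and have opposite signs. They contribute $z_{(1)}S(z_{(2)})$ or $S(z_{(1)})z_{(2)}$, where $z$ is a factor of the coproduct of $\Lambda$. Both are $\epsilon(z)1$, so the two points can be deleted.

\medskip\noindent
\textbf{Stabilization.}
The new circles contribute $\mu(\Lambda)=1$.

\medskip\noindent
\textbf{Handle slide.}
Slide $\beta_1$ over $\beta_2$. Put their base points at the band, orient them so that the new circle follows $\beta_1$ and then $\beta_2$, and let $a$ and $b$ be the products of their labels before the slide. Each point of $\beta_2$ is doubled, and its label $z$ becomes $z_{(1)}$ on the left copy of $\beta_2$ and $z_{(2)}$ on the right copy. Indeed, at a positive point $\alpha$ meets the left copy first, while at a negative point it meets the right copy first and $S$ reverses the coproduct. As $\Delta$ is multiplicative, $\mu(a)\mu(b)$ becomes $\mu(ab_{(1)})\mu(b_{(2)})$ or $\mu(ab_{(2)})\mu(b_{(1)})$. Both are $\mu(a)\mu(b)$ by \eqref{eq:int}.

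Finally, since $\mu(z_1\cdots z_l)=\mu_{(1)}(z_1)\cdots\mu_{(l)}(z_l)$, the value of $(\Sigma,\alpha,\beta)$ for $(H,\Lambda,\mu)$ is the value of $(-\Sigma,\beta,\alpha)$ for $(H^*,\mu,\Lambda)$. Our assumptions on $H$ are self-dual, so the slides of $\alpha$-circles are covered as well.
\end{proof}

\section{Heegaard diagram of o-graph}\label{sec:heegaard}

\subsection{Heegaard splitting}
Thicken the cells of the triangulation in \textbf{G2} to handles. Then $M$ consists of a ball $B$ around the vertex, a \textit{beam} along each edge, a \textit{plate} $P_F\times[0,1]$ along each face $F$, where $P_F\subset F$ is a disc, and a ball $C_t$ inside each tetrahedron $t$.

Color the first half of each beam white and the second half black. The sphere $\partial B$ is triangulated by the corners of the tetrahedra, and its vertices, being ends of edges, are now colored. The corner at the vertex $j$ of a tetrahedron has exactly $j$ black vertices, so only the corners at $1$ and $2$ have both colors. In each of these, separate the colors by a segment joining the midpoints of two sides. The segment at $1$ joins the faces $012$ and $013$, and the segment at $2$ joins $023$ and $123$. By \eqref{eq:faces}, these are exactly the two strands of the crossing. Hence, by \textbf{G1}, the segments form a single circle, which divides $\partial B$ into a white disc and a black disc.

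Extend this coloring to $B$ by coning. The white half of $B$ with the white half-beams attached is a ball $B_w$. Likewise the black parts form a ball $B_b$. Set
\begin{align*}
V=B_w\cup\bigcup_F\big(P_F\times[0,1]\big),\qquad V'=B_b\cup\bigcup_tC_t.
\end{align*}

\begin{lem}\label{lem:split}
$M=V\cup V'$ is a Heegaard splitting of genus $2n$.
\end{lem}

\begin{proof}
The two pieces cover $M$ and have disjoint interiors. For a face $F=ijk$ with $i<j<k$, the color of $\partial P_F$ changes four times: at the middle of each edge, and at the corner $j$. So $\partial P_F$ has two white and two black arcs, and the plate is a $1$-handle on $B_w$. Thus $V$ is a handlebody of genus $2n$. Its meridian discs are $a_F\times[0,1]$, where $a_F\subset P_F$ is an arc joining the two black arcs.

The ball $C_t$ meets $B_b$ in three disjoint discs $D_1,D_2,D_3$, where $D_j$ consists of the black part of the corner at $j$ and the strips along the second halves of the edges $ij$, $i<j$. If we cut $V'$ along two of these discs for each $t$, every $C_t$ stays attached to $B_b$ along one disc, and we get a ball. Thus $V'$ is a handlebody with these $2n$ meridian discs.
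\end{proof}

Let $\D_\Gamma$ be the following diagram of this splitting. The $\alpha$-circles are the boundaries $\alpha_F$ of the discs $a_F\times[0,1]$. The $\beta$-circles are $\partial D_1,\partial D_3$ for each positive tetrahedron, and $\partial D_1,\partial D_2$ for each negative one.

\subsection{Evaluation of diagram}

\begin{prop}\label{prop:equal}
$\langle\D_\Gamma\rangle=Z(\Gamma;\HD)$.
\end{prop}

\begin{proof}
For $F=ijk$, the circle $\alpha_F$ contains one copy of $a_F$ on each side of $F$, and runs through them in opposite directions. Each copy joins the discs $D_j$ and $D_k$ of the tetrahedron on that side, and $\alpha_F$ can meet $\beta$-circles only at the ends of these copies.

On one side $F$ has type $u$ or $v$, and on the other it has type $x$ or $y$. Orient and base $\alpha_F$ so that it first runs from $D_j$ to $D_k$ on the former side, and then from $D_k$ to $D_j$ on the latter. By coassociativity, we may give $\Lambda_{(1)}$ to the first copy and $\Lambda_{(2)}$ to the second, and then distribute each element over the intersection points of its copy. The four arcs on $\partial C_t$ now carry the elements $x,y,u,v$ of Lemma \ref{lem:weights}. By \eqref{eq:faces} they run as follows; see Figure \ref{fig:local}.
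\begin{align*}
\begin{array}{c|cccc}
\text{sign}&x&y&u&v\\ \hline
+&D_3\to D_2&D_3\to D_1&D_2\to D_3&D_1\to D_2\\
-&D_3\to D_2&D_2\to D_1&D_2\to D_3&D_1\to D_3
\end{array}
\end{align*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
 disc/.style={circle,draw,fill=black!15,minimum size=9mm,inner sep=0pt}]
\begin{scope}
\node[disc,very thick] (a) at (0,0) {$D_3$};
\node[disc,dotted] (b) at (3.2,0) {$D_2$};
\node[disc,very thick] (c) at (1.6,1.7) {$D_1$};
\draw[->] (a) -- node[above] {$x$} (b);
\draw[->] (a) -- node[above left] {$y$} (c);
\draw[->] (c) -- node[above right] {$v$} (b);
\draw[->] (b) to[out=225,in=315] node[below] {$u$} (a);
\draw[->] (130:0.65) arc (130:230:0.65);
\draw[->] (1.6,1.7) ++(140:0.65) arc (140:40:0.65);
\end{scope}
\begin{scope}[xshift=6cm]
\node[disc,very thick] (p) at (0,0) {$D_2$};
\node[disc,dotted] (q) at (3.2,0) {$D_3$};
\node[disc,very thick] (r) at (1.6,1.7) {$D_1$};
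\draw[->] (p) -- node[above] {$u$} (q);
\draw[->] (p) -- node[above left] {$y$} (r);
\draw[->] (r) -- node[above right] {$v$} (q);
\draw[->] (q) to[out=225,in=315] node[below] {$x$} (p);
\draw[->] (230:0.65) arc (230:130:0.65);
\draw[->] (1.6,1.7) ++(140:0.65) arc (140:40:0.65);
\end{scope}
\end{tikzpicture}
\caption{The sphere $\partial C_t$ seen from inside, for a positive (left) and a negative (right) tetrahedron. The $\beta$-circles are thick.}
\label{fig:local}
\end{figure}

As $\Sigma$ is oriented as $\partial V$, we look at it from inside $C_t$. In a positive tetrahedron, the faces $123,013,023$ then appear counterclockwise around the vertex $3$, and these are $x,y,u$. Applying the even permutation $(01)(23)$ and reversing the orientation, we see that in a negative tetrahedron the faces $023,012,123$ appear clockwise around the vertex $2$. These are again $x,y,u$.

Orient $\partial D_3$ counterclockwise, and $\partial D_1$ and $\partial D_2$ clockwise. An intersection point is then positive exactly when its arc leaves $D_3$, or arrives at $D_1$ or $D_2$. Therefore the $\beta$-circles contribute
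\begin{align*}
\partial D_3\ \text{(sign $+$)}&:\quad \mu\big(x\,y_{(1)}S(u)\big),\\
\partial D_2\ \text{(sign $-$)}&:\quad \mu\big(x\,S(y_{(1)})S(u)\big),\\
\partial D_1\ \text{(both signs)}&:\quad \mu\big(y_{(2)}S(v)\big).
\end{align*}
So each tetrahedron contributes its weight $\omega_\pm$, and Lemma \ref{lem:weights} gives the equality.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Properties}\label{sec:prop}
Write $Z(M;H)$ for the common value in Theorem \ref{thm:main}. The two properties in \cite[Section~7]{MST1} now follow just as they do for the Kuperberg invariant.

\subsection{Connected sum}
The connected sum of Heegaard diagrams of $M$ and $N$ is a diagram of $M\#N$, and circles from different summands do not meet. Hence $Z(M\#N;H)=Z(M;H)Z(N;H)$.

\subsection{Group algebra}
For $H=\mathbb{C}[G]$ with $G$ a finite group, take $\Lambda=\sum_{g\in G}g$ and let $\mu$ be the coefficient of the unit. Then $\langle\D\rangle$ counts the labelings of the $\alpha$-circles by elements of $G$ for which the word along each $\beta$-circle is trivial. These words are the relators of a presentation of $\pi_1M$, so $Z(M;\mathbb{C}[G])=|\mathrm{Hom}(\pi_1M,G)|$.

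\end{document}
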